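\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sign}{\operatorname{sign}}

\title{Optimal Lower Bounds for 2-query Relaxed Locally Decodable Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Relaxed Locally Decodable Code (RLDC) encodes $n$ bits into $m$ symbols so that each message bit can be decoded with a few queries. The decoder is always correct on codewords. If a $\delta$ fraction of the symbols is corrupted, it may abort, but it outputs the wrong bit with probability at most $s$. Block, Blocki, Cheng, Grigorescu, Li, Zheng, and Zhu proved that binary $2$-query RLDCs with $s<1/2$ have length $2^{\Omega_{\delta,s}(n)}$.

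We determine the optimal form of this bound. Every such code, even a nonlinear one with an adaptive decoder, has length $m\ge(1-o(1))\,2^{2\delta n/s}$. This is tight up to a factor $O(n)$ whenever such codes exist for large $n$, and up to a constant factor if $\delta/s$ is also rational.

We also study how large $s$ can be before exponential length stops being necessary. Over the binary alphabet it is necessary for every $s<1$. For non-adaptive decoders over an alphabet of size $r$, the threshold is $(2+o(1))/\sqrt r$, and it is exactly $2/(\sqrt r+1)$ when $r$ is a large power of $4$.
\end{abstract}

\section{Introduction}

Locally Decodable Codes (LDCs) \cite{KT00} are error-correcting codes in which any one message bit can be recovered from a few symbols of a corrupted codeword. The basic question about them is how the codeword length $m$ must grow with the message length $n$. For two queries and a binary alphabet, the Hadamard code has length $2^n$, and exponential length is necessary \cite{GKST06,KdW04,BRdW08}.

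Ben-Sasson, Goldreich, Harsha, Sudan, and Vadhan \cite{BGHSV06} allowed the decoder to give up on a corrupted word by returning a special symbol $\bot$. With this relaxation, $q$ queries suffice for length $n^{1+O(1/q)}$ once $q$ is a large enough constant. Our subject is the case $q=2$.

\begin{definition}\label{def:rldc}
Let $\Sigma$ be a finite alphabet and let $\delta,s\in(0,1)$. A code $C\colon\{0,1\}^n\to\Sigma^m$ is a \emph{$(2,\delta,1-s)$-RLDC} if some randomized decoder, given $i\in[n]$, makes at most two queries to a word $y\in\Sigma^m$, outputs $0$, $1$, or $\bot$, and has the following properties for all $x$ and $i$.
\begin{enumerate}
\item (Perfect completeness.) If $y=C(x)$, the output is $x_i$ with probability $1$.
\item (Relaxed decoding.) If $y$ differs from $C(x)$ in at most $\delta m$ positions, the output is $1-x_i$ with probability at most $s$.
\end{enumerate}
We call $s$ the \emph{soundness error}. An \emph{adaptive} decoder may choose its second query after seeing the first answer; a \emph{non-adaptive} decoder may not.
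\end{definition}

Answering a question of Gur and Lachish \cite{GL21}, Block et al.\ \cite{BBC} proved that a binary adaptive $(2,\delta,1/2+\eps)$-RLDC has length $2^{\Omega_{\delta,\eps}(n)}$. They fix a constant fraction of the message, turn the remaining code into an LDC, and apply the bound of Kerenidis and de Wolf \cite{KdW04}. The resulting constant in the exponent tends to zero with $\eps$, and the theorem does not cover $s\ge1/2$. They leave the case of larger alphabets open.

\subsection{Our Results}

Our main result is the sharp form of the theorem of \cite{BBC}, under the same hypotheses. Throughout, $\delta$ and $s$ are fixed, logarithms are in base $2$, and
\[
\gamma:=2\delta/s .
\]

\begin{theorem}\label{thm:main}
Let $s<1/2$, and let $C\colon\{0,1\}^n\to\{0,1\}^m$ be an adaptive $(2,\delta,1-s)$-RLDC. Then
\[
\min\{n,\log m\}\ \ge\ \gamma n-o(1),
\]
where the $o(1)$ term depends only on $n,\delta,s$. In particular, $m\ge(1-o(1))\,2^{2\delta n/s}$, and if $s<2\delta$ then no such code exists for large $n$.
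\end{theorem}

For $s=1/2-\eps$, the exponent is $4\delta n/(1-2\eps)$. The standard construction from blocks of Hadamard codes matches it.

\begin{proposition}\label{prop:upper}
If $\gamma\le1$, there are binary non-adaptive $(2,\delta,1-s)$-RLDCs of length at most $2n\cdot2^{\gamma n}$. The length can be made $O(2^{\gamma n})$ if $\gamma$ is rational, and $2^n$ if $\gamma=1$.
\end{proposition}

The same exponent was known for \emph{linear} LDCs, by work of Shiowattana and Lokam \cite{SL06} that sharpens a bound of Obata \cite{Oba02}. Theorem~\ref{thm:main} shows that nonlinearity, adaptivity, and the symbol $\bot$ together do not lower it. Perfect completeness cannot be dropped from the theorem: without it, Woodruff \cite{Woo08} constructs $2$-query LDCs of length $2^{O(\max\{\delta,\eps\}\delta n)}$ for small $\delta$ and $\eps$.

Next we remove the assumption $s<1/2$. For non-adaptive decoders, the bound $m=\Omega(2^{\gamma n})$ holds for all $s<1$ (Proposition~\ref{prop:warmup}). For adaptive decoders, the length remains exponential.

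\begin{theorem}\label{thm:alls}
For every $s<1$, a binary adaptive $(2,\delta,1-s)$-RLDC has length $m=2^{\Omega_{\delta,s}(n)}$.
\end{theorem}

Over larger alphabets the answer depends on $s$, and we locate the transition for non-adaptive decoders.

\begin{theorem}\label{thm:alphabet}
Let $|\Sigma|=r$.
\begin{enumerate}
\item Suppose that $s<\frac{2}{\sqrt r+3}$, or that $r\ge2^{30}$ and $s<\frac{2}{\sqrt r+1}$. Then every non-adaptive $(2,\delta,1-s)$-RLDC over $\Sigma$ has length $m=2^{\Omega_{\delta,s,r}(n)}$.
\item Let $Q\le\sqrt r$ be a prime power. Suppose that $s\ge\frac2Q+2\delta$, or that $Q$ is even and $s\ge\frac2{Q+1}+2\delta$. Then there are non-adaptive $(2,\delta,1-s)$-RLDCs over $\Sigma$ of length $2^{O_r(\sqrt n)}$.
\end{enumerate}
\end{theorem}

Let $s^*(r)$ be the supremum of the soundness errors that force exponential length for every $\delta>0$ and every non-adaptive decoder. Since there is a prime $Q=(1-o(1))\sqrt r$ below $\sqrt r$, Theorem~\ref{thm:alphabet} gives
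\[
s^*(r)=\frac{2+o(1)}{\sqrt r}\quad\text{as }r\to\infty,
\qquad\text{and}\qquad
s^*(4^t)=\frac{2}{2^t+1}\quad\text{for all integers }t\ge15 .
\]
Taking $Q=4$ shows that the theorem of \cite{BBC}, with its hypothesis $s<1/2$, fails over an alphabet of size $16$.

\subsection{Technical Overview}

\paragraph{Parity Matchings.}
Suppose that, for each $i$, a $\gamma$ fraction of the positions can be split into pairs whose parities determine $x_i$. The quantum argument of \cite{Nay99,KdW04} then gives $\log m\ge\gamma n$. We extract such matchings from the decoder. If no large matching exists, then a small set of positions covers the decoder's query pairs, and flipping a random part of that set violates soundness. We use the \emph{fixable} positions of \cite{BBC} to handle $\bot$, but we do not restrict the message.

\paragraph{Adaptive Decoders.}
An adaptive decoder yields parities that are only approximately correct. Their errors are controlled by the degree-one Fourier coefficients of the codeword bits. Bounding these by Parseval's identity alone would lose about $\sqrt n\log n$ in the exponent. Instead, we observe that a relation $C_k\approx x_iC_j$ moves degree-one weight of $C_k$ to degree-two weight of $C_j$. This bounds the total error, over all $i$, in terms of the average Fourier weight $W$ on degrees at most two. The same weight improves the entropy bound by about $W\log m$, which pays for the errors up to $o(1)$.

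\paragraph{Soundness Thresholds.}
If a code is short, then for some $i$ there are at most $\delta m$ positions outside which no two symbols reveal much about $x_i$. The adversary rewrites these positions to suggest the wrong value of $x_i$. For bits, this amounts to approximately solving a $2$-SAT instance. For larger alphabets, it leads to a quadratic minimization problem whose value is at least $2/(\sqrt r+1)$. The matching construction uses conics over a finite field.

\subsection{Open Questions}

\paragraph{Large Soundness Error.}
For binary adaptive decoders with $1/2\le s<1$, we do not determine the constant in the exponent. Is it still $2\delta/s$?

\paragraph{Larger Alphabets.}
The lower bound in Theorem~\ref{thm:alphabet} is proved only for non-adaptive decoders. Is the threshold for adaptive decoders also of order $1/\sqrt r$? The exact value of $s^*(r)$ for the remaining $r\ge3$ is also left open.

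\subsection{Other Related Work}

\paragraph{From RLDCs to LDCs.}
Grigorescu, Kumar, Manohar, and Mon \cite{GKMM25} show that linear RLDCs with small soundness error are LDCs; for two queries their threshold does not depend on the field. Cheng, Li, and Mao \cite{CLM26} treat nonlinear codes with non-adaptive decoders. For two queries their condition is $s<r^{-2}$, so their reduction gives exponential length in that range. Both works split the positions into heavy and light ones, following \cite{KT00}, and corrupt the heavy ones. Section~\ref{sec:thresholds} follows this outline with different corruptions.

\paragraph{More Queries.}
Gur, Minzer, Weissenberg, and Zheng \cite{GMWZ25} construct $3$-query RLDCs of length $\widetilde O(n^2)$ over a constant-size alphabet. Goldberg, Gur, and Saraogi \cite{GGS26} prove $m\ge n^{1+\Omega(1/q)}$ for all binary $q$-query RLDCs.

\section{Preliminaries}

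In the lower bounds we write bits as $\pm1$. The message $x$ is uniformly random unless stated otherwise, and $x^{\oplus i}$ is $x$ with its $i$-th bit flipped. We regard the $v$-th symbol of the codeword as a function $C_v$ of $x$. The binary entropy function is $h$. For a real function $f$ of $x$, we write $\widehat f(S)=\E[f\prod_{i\in S}x_i]$ and $W_1(f)=\sum_i\widehat f(\{i\})^2$.

The decoder for index $i$ is a distribution over deterministic decision trees of depth two, which we call the \emph{trees for $i$}. By perfect completeness, each of them outputs $x_i$ on every codeword $C(x)$. In the binary case a tree first queries a position $j$, and on answer $c\in\{\pm1\}$ it queries a position $k_c$.

We use three standard tools. The first follows from Holevo's bound and the superadditivity of mutual information for independent bits, as in Nayak's bound on random access codes \cite{Nay99}; see \cite[Chapters 11--12]{NC00}. Here $S(\cdot)$ is von Neumann entropy.

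\begin{fact}\label{fact:holevo}
Let $\psi_x\in\mathbb R^m$ be unit vectors and let $\rho=\E[\psi_x\psi_x^{\mathsf T}]$. For each $i$, let $O_i$ be the outcome of a fixed measurement (POVM) applied to $\psi_x$. Then $\sum_iI(x_i;O_i)\le S(\rho)$. Moreover, density matrices satisfy $S(\rho)\le\log\operatorname{rank}\rho$ and $S(t\rho_1+(1-t)\rho_2)\le tS(\rho_1)+(1-t)S(\rho_2)+h(t)$.
\end{fact}

\begin{fact}[{\cite[Theorem 4.1.1]{Tro15}}]\label{fact:khintchine}
If $M_1,\dots,M_n$ are real $d\times d$ matrices of operator norm at most $r$, then $\E\|\sum_ix_iM_i\|\le r\sqrt{2n\ln(2d)}$.
\end{fact}

\begin{fact}[Correlated sampling \cite{KT02,Hol09}]\label{fact:coupling}
Let $\psi_1,\dots,\psi_N$ be probability densities with respect to a distribution on a finite set. One can jointly draw a sample from each of them so that, for all $j,k$, the $j$-th and $k$-th samples coincide with probability at least $\frac12\E\min\{\psi_j,\psi_k\}$.
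\end{fact}

\section{Optimal Lower Bounds for Binary 2-Query RLDCs}\label{sec:binary}

Fix a binary $(2,\delta,1-s)$-RLDC $C$ with $n\ge2$, and set
\[
L=\min\{n,\log m\},\qquad W=\frac1m\sum_{v\in[m]}\ \sum_{|S|\le2}\widehat{C_v}(S)^2\in[0,1].
\]
A \emph{parity matching for $i$} assigns weights $w_{jk}\ge0$ to unordered pairs of distinct positions, with total weight at most $1$ at each position. Its \emph{value} is
\[
\frac2m\sum_{\{j,k\}}w_{jk}\bigl(1-h(\mathrm{err}_{jk})\bigr),
\qquad\text{where }\mathrm{err}_{jk}=\min_{\sigma=\pm1}\Pr[\sigma C_jC_k\ne x_i].
\]

\begin{lemma}\label{lem:entropy}
If each $i\in[n]$ has a parity matching of value $I_i$, then
\[
\sum_iI_i\le\min\{L,\ (1-W)L+2W\log n+h(W)\}.
\]
\end{lemma}
\begin{proof}
Let $\psi_x=C(x)/\sqrt m$. For index $i$, consider the operators $\frac12w_{jk}(\mathbf e_j\pm\mathbf e_k)(\mathbf e_j\pm\mathbf e_k)^{\mathsf T}$. Their sum is diagonal with entries at most $1$, so one further diagonal operator completes them to a POVM. For every $x$, this measurement selects the pair $\{j,k\}$ with probability $2w_{jk}/m$ and then reveals $C_j(x)C_k(x)$. Fano's inequality gives $I(x_i;O_i)\ge I_i$, so $\sum_iI_i\le S(\rho)\le L$ by Fact~\ref{fact:holevo}.

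By Parseval's identity, $\rho=\sum_Sf_Sf_S^{\mathsf T}$ with $f_S=(\widehat{C_v}(S)/\sqrt m)_{v\in[m]}$. The terms with $|S|\le2$ have total trace $W$ and rank at most $n^2$. The other terms have total trace $1-W$ and rank at most $2^L$. The last inequality of Fact~\ref{fact:holevo} gives the second bound.
\end{proof}

Now fix $i$, and write $a_v=\E[x_iC_v]$ and $b_v=\E[C_v]$. As in \cite{BBC}, a position $v$ is \emph{fixable} by $x_i$ if $C_v$ is constant on $\{x_i=1\}$ or on $\{x_i=-1\}$, and $S_i$ is the set of such positions. Since $\E[C_v\mid x_i=\pm1]=b_v\pm a_v$, we have $v\in S_i$ if and only if $|a_v|+|b_v|=1$. The first part of the next claim is the observation of \cite{BBC} that a tree starting outside $S_i$ cannot output $\bot$.

\begin{claim}\label{clm:shape}
Let $\tau$ be a tree for $i$ with first query $j\notin S_i$. For each $c\in\{\pm1\}$ we have $k_c\ne j$, and there is a sign $\sigma_c$ such that $\tau$ outputs $\sigma_cy_{k_c}$ whenever $y_j=c$. With $\alpha_c=\sigma_ca_{k_c}$,
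\begin{equation}\label{eq:error}
e_c:=\Pr[c\,\sigma_cC_jC_{k_c}\ne x_i]=\frac{\alpha_c-cb_j}{2}.
\end{equation}
Consequently, $e(\tau):=\max_c|\alpha_c|$ is an upper bound on $|b_j|$, $e_{1}$, and $e_{-1}$.
\end{claim}
\begin{proof}
Both values of $x_i$ occur among the messages with $C_j=c$. Hence $k_c\ne j$, and the two leaves below the answer $c$ are labeled by the two different bits. This defines $\sigma_c$. We have $x_i\sigma_cC_{k_c}=1$ whenever $cC_j=1$. So $x_i\sigma_cC_{k_c}-cC_j$ is twice the indicator of the event in \eqref{eq:error}, and taking expectations proves \eqref{eq:error}. In particular $\alpha_c\ge cb_j$ for both $c$, and the last assertion follows.
\end{proof}

\subsection{Warm-up: Non-adaptive Decoders}

For non-adaptive decoders the parities are exact, and the argument is close to the one for linear codes \cite{GKST06,Oba02}.

\begin{proposition}\label{prop:warmup}
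If the decoder is non-adaptive, then $L\ge\gamma n-4/s$ for every $s<1$.
\end{proposition}
\begin{proof}
Consider a tree for $i$ that queries $j$ and $k$. If one of these, say $j$, is outside $S_i$, then by Claim~\ref{clm:shape} the output is $\pm y_k$ or $\pm y_jy_k$. In the first case $C_k=\pm x_i$, so $k\in S_i$. In the second case $C_k=\pm x_iC_j$, so $k\notin S_i$. Thus every tree either has an output that depends only on positions in $S_i$, or outputs a signed parity of two positions outside $S_i$.

Group the positions outside $S_i$ into classes according to the function $\pm C_v$. Pair the class of $\pm f$ with the possibly empty class of $\pm x_if$, and let $U_i$ contain the smaller class of each pair. Every tree of the second kind queries exactly one position of $U_i$. Matching each smaller class into its partner gives a parity matching of value $2|U_i|/m$.

Fix $x$, and let $c_i(x)$ count the positions of $S_i$ on which $C(x)$ and $C(x^{\oplus i})$ differ. We claim that $s|U_i|\ge\lfloor\delta m\rfloor-c_i(x)$. We may assume that the right side is positive. Overwrite $C(x)$ on $S_i$ by $C(x^{\oplus i})$, and flip a uniformly random subset of $U_i$ of size $\min\{|U_i|,\lfloor\delta m\rfloor-c_i(x)\}$. Trees of the first kind now always err, and a tree of the second kind errs when its position in $U_i$ is flipped. As $s<1$, the subset cannot be all of $U_i$, and the claim follows from relaxed decoding.

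Suppose that a position $v$ is fixable by exactly $t\ge1$ message bits. The corresponding half-cubes intersect, so $C_v$ takes one value on their union, which has measure $1-2^{-t}$. Hence $v$ contributes at most $t2^{1-t}\le1$ to $\sum_i\E\,c_i(x)$. It follows that $s\sum_i|U_i|\ge n(\delta m-1)-m$. Since $C$ is injective we have $m\ge n$, and Lemma~\ref{lem:entropy} completes the proof.
\end{proof}

\subsection{The Lower Bound for Adaptive Decoders}

Let $s=1/2-\eps$ with $\eps>0$, and let $n$ be large. We use the fact that $\log m=\Omega(n)$, which is the theorem of \cite{BBC} and also follows from Theorem~\ref{thm:alls}, proved independently below. Let $\eta\in(0,\eps/12]$ be a constant, to be fixed in Lemma~\ref{lem:flow}. For the index $i$, define
\[
H_i=\{v:|a_v|\ge\eta\},\qquad R_i=[m]\setminus(H_i\cup S_i).
\]
A tree is \emph{regular} if $j,k_1,k_{-1}\in R_i$. Every regular tree has $e(\tau)<\eta$.

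We use the following family of corruptions. Let $\mu\in[0,1]^m$ have $\mu_v=1$ for $v\notin R_i$. Draw independent signs $\xi_v$ with $\E\xi_v=\mu_v$, independently of $x$, and set
\begin{equation}\label{eq:attack}
y_v=\begin{cases}-\sign(a_v)\,x_i&\text{if }v\in H_i,\\ \xi_v\,C_v(x)&\text{otherwise.}\end{cases}
\end{equation}
The \emph{margin} of a tree is $M(\tau)=1-2\Pr_{x,\xi}[\tau(y)=-x_i]$.

\begin{lemma}\label{lem:margin}
If $\tau$ is regular, then $M(\tau)\le e(\tau)+\frac12\sum_c\mu_j\mu_{k_c}$. Otherwise, $M(\tau)\le2\eta$.
\end{lemma}
\begin{proof}
\emph{Case 1: $j\in S_i$.} We first observe that if a function $C_v$ equals $c$ on $\{x_i=\beta\}$, then
\begin{equation}\label{eq:fix}
\Pr[y_v=c\mid x_i=-\beta]\ge1-\eta .
\end{equation}
Indeed, $a_v=\beta c\Pr[C_v\ne c\mid x_i=-\beta]$. If $v\in H_i$, then $y_v=c$ whenever $x_i=-\beta$. Otherwise $y_v=C_v(x)$, and the failure probability is $|a_v|<\eta$.

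Say that $C_j=c$ on $\{x_i=\beta\}$. If $C_{k_c}$ takes both values on this half-cube, then $\tau$ outputs $\beta$ whenever $y_j=c$. If it takes a single value $c'$, then $\tau$ outputs $\beta$ whenever $y_j=c$ and $y_{k_c}=c'$. In both cases \eqref{eq:fix} shows that $\tau$ errs with probability at least $1-2\eta$ given $x_i=-\beta$. Hence $M(\tau)\le2\eta$.

\emph{Case 2: $j\notin S_i$, and some $k_c$ lies in $H_i$.} Choose $d\in\{\pm1\}$ with $db_j\ge0$. By \eqref{eq:error}, $\alpha_d\ge|b_j|$ and $\alpha_{-d}\ge-|b_j|$. If $k_d\in H_i$, take $c=d$. Otherwise $|b_j|<\eta$, and we take $c=-d$. In both cases $k_c\in H_i$, $\alpha_c>0$, and $cb_j>-\eta$. Thus $\sigma_c=\sign(a_{k_c})$, and $\tau$ outputs $-x_i$ whenever $y_j=c$. Since $\E y_j$ is $0$ or $\mu_jb_j$, this has probability at least $(1-\eta)/2$. Hence $M(\tau)\le\eta$.

\emph{Case 3: $j\notin S_i$ and $k_1,k_{-1}\notin H_i$.} Now $e(\tau)<\eta$. The output is $\frac12\sum_c(1+cy_j)\sigma_cy_{k_c}$, and $k_c\ne j$, so
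\[
M(\tau)=\E[x_i\,\tau(y)]=\frac12\sum_c\mu_{k_c}\Bigl(\alpha_c+\E[x_iy_j\cdot c\,\sigma_cC_{k_c}]\Bigr).
\]
By \eqref{eq:error}, $c\,\sigma_cb_{k_c}$ is within $2\eta$ of $a_j$. If $j\in H_i$, then $x_iy_j=-\sign(a_j)$, so the inner expectation is at most $-|a_j|+2\eta\le\eta$, and $M(\tau)\le2\eta$. If $j\notin H_i$, then $|a_{k_c}|+|b_{k_c}|<4\eta<1$ for both $c$, so $\tau$ is regular. The inner expectation is then $\mu_j(1-2e_c)\le\mu_j$, as required.
\end{proof}

A regular tree has two \emph{edges} $(\tau,c)$, $c=\pm1$. The edge $(\tau,c)$ has first endpoint $j$ and second endpoint $k_c$. When trees carry weights, each edge receives half the weight of its tree, and the \emph{degree} of a position is the total weight of the edges containing it. The next lemma extracts a parity matching with the correct leading constant. Write $\theta_i=|H_i|/m+m^{-1/3}$ and $K=8/(\delta\eps)$.

\begin{lemma}\label{lem:flow}
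Let $\eta$ be small enough in terms of $\delta$ and $s$. For every $i$ there are weights $\omega_i\ge0$ on the regular trees for $i$, of total at most $1$, with the following properties.
\begin{enumerate}
\item Every position has degree at most $K/m$.
\item With $\bar e_i=\sum_\tau\omega_i(\tau)e(\tau)$, some parity matching for $i$ has value at least $\gamma-O(h(\bar e_i)+\theta_i)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In this proof the implied constants depend on $\delta$ and $s$ but not on $\eta$. If $\theta_i>\delta/4$, zero weights and the empty matching suffice. So assume $\theta_i\le\delta/4$, and put $B=2(\delta-\theta_i)m$ and $\zeta=m^{-1/3}\le\eps/2$.

\emph{Step 1: the consequence of soundness.} Suppose that $\sum_v(1-\mu_v)\le B$. By Hoeffding's inequality, the word \eqref{eq:attack} has more than $\delta m$ corruptions with probability at most $\exp(-2m^{1/3})\le\zeta/2$. So the average margin of the decoder's trees is at least $2\eps-\zeta>2\eta$. By Lemma~\ref{lem:margin}, regular trees have positive probability, and conditioning on them does not decrease the average margin. Let $\omega$ be this conditional distribution, which does not depend on $\mu$, and let $D=\E_\omega\,e(\tau)\le\eta$. For a random edge with endpoints $j,k$ we obtain
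\begin{equation}\label{eq:robust}
\E_\omega[\mu_j\mu_k]\ge2\eps-\zeta-D\qquad\text{whenever }\sum_v(1-\mu_v)\le B.
\end{equation}

\emph{Step 2: a bipartite graph of low degree.} Let $Z$ be the set of positions whose degree under $\omega$ exceeds $K/m$, and let $z$ be the weight of the edges meeting $Z$. Then $|Z|\le2zm/K$. Let $\omega_i$ be the restriction of $\omega$ to the trees that avoid $Z$. This gives property 1. The discarded trees have weight at most $2z$, so by concavity of $h$,
\begin{equation}\label{eq:D}
D\le\E_\omega\,h(e(\tau))\le h(\bar e_i)+2z\,h(\eta).
\end{equation}

For a message $x^*$, let $\Delta$ be the set of positions on which $C(x^*)$ and $C((x^*)^{\oplus i})$ differ. If the identity $c\,\sigma_cC_jC_{k_c}=x_i$ holds at both messages, then $(\tau,c)$ has exactly one endpoint in $\Delta$. By averaging, we can fix $x^*$ so that the edges with exactly one endpoint in $\Delta$ have weight at least $1-2D$. Those of them that avoid $Z$ form a bipartite multigraph $G$ of weight at least $1-z-2D$.

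\emph{Step 3: a matching and a cover.} Let $\Lambda=\gamma/s+2/\eps$. Give each vertex of $G$ capacity $1$, and each edge capacity $\Lambda m$ times its weight. By the max-flow min-cut theorem, there are a fractional matching $w$ that respects these capacities and a set $U$ of vertices of $G$ such that the total weight of $w$ is
\[
\nu=|U|+\Lambda m\,u ,
\]
where $u$ is the $\omega$-weight of the edges of $G$ that miss $U$. Since $\nu\le m/2$, we have $u\le\eps/4$.

Note that $B-|Z|=2\delta m(1-t')$, where $0\le t'\le\theta_i/\delta+\eps z/8\le1/2$. Let $p=\min\{1,(B-|Z|)/|U|\}$, with $p=1$ if $U$ is empty. Apply \eqref{eq:robust} with $\mu_v=0$ on $Z$, $\mu_v=1-p$ on $U$, and $\mu_v=1$ elsewhere. Its left side is at most $1-z-p(1-z-2D-u)$. Since $1-2\eps=2s$, this gives
\[
p+(1-p)z\le2s+3D+u+\zeta\le1-\eps .
\]
In particular $p\le1-\eps$, so $p=(B-|Z|)/|U|$. Using $1-p\ge\eps$ in the same inequality, we get
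\[
0<p\le2s(1-t),\qquad\text{where }t=\frac{\eps z-3D-u-\zeta}{2s}<1 .
\]
Therefore
\[
\frac{2|U|}{m}\ge\gamma\,\frac{1-t'}{1-t}\ge\gamma(1-t')(1+t)\ge\gamma(1+t-2t').
\]
In $2\nu/m$, the additional term $2\Lambda u$ outweighs the loss $\gamma u/(2s)$. As $2s<1$ and $\zeta\le\theta_i$, we conclude that
\[
\frac{2\nu}{m}\ge\gamma+\frac34\gamma\eps z-O(D+\theta_i).
\]

\emph{Step 4: the value.} Adding the weights of parallel edges turns $w$ into a parity matching. By Claim~\ref{clm:shape} and the edge capacities, its value is at least $2\nu/m-2\Lambda\,\E_\omega h(e(\tau))$. By \eqref{eq:D}, this is at least
\[
\gamma+z\Bigl(\frac34\gamma\eps-O(h(\eta))\Bigr)-O(h(\bar e_i)+\theta_i).
\]
We fix $\eta$ so that the coefficient of $z$ is nonnegative.
\end{proof}

It remains to bound the errors, summed over all message indices.

\begin{lemma}\label{lem:transport}
The total error $T=\sum_i\bar e_i$ satisfies $T=O(W^{1/3})$.
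\end{lemma}
\begin{proof}
Let $\sum'$ denote the sum over all $i$ and all edges $(\tau,c)$ of regular trees for $i$, with weight $\omega_i(\tau)/2$. Inside this sum, $j$ and $k$ are the first and second endpoints and $e=e(\tau)$. Thus $T=\sum'e$. Let $d_{ik}\le K/m$ be the weight of the edges for $i$ with second endpoint $k$. The definition of $e(\tau)$ gives
\[
{\sum}'e^2\le2\sum_{i,k}d_{ik}\,\widehat{C_k}(\{i\})^2\le2KW
\qquad\text{and}\qquad
T\le2\sum_{i,k}d_{ik}\,|\widehat{C_k}(\{i\})| .
\]
Applying Cauchy--Schwarz first in $i$ and then in $k$, we get
\begin{equation}\label{eq:T}
T^2\le4m\sum_kW_1(C_k)\sum_id_{ik}^2\le4K\,{\sum}'W_1(C_k).
\end{equation}

On each edge, Claim~\ref{clm:shape} gives $\pm C_k=x_iC_j+g$, where $|g|\le2$ and $\Pr[g\ne0]\le e$. Every linear form $\ell$ in $x$ with $\E\ell^2=1$ has $\E\ell^4\le3$, so H\"older's inequality gives $\E[g\ell]\le2\cdot3^{1/4}e^{3/4}$. Hence $W_1(g)\le7e^{3/2}$. Also, since $|b_j|\le e$,
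\[
W_1(x_iC_j)\le e^2+\sum_{i'\ne i}\widehat{C_j}(\{i,i'\})^2 .
\]
By the degree bound, $\sum'W_1(x_iC_j)\le4KW$. By Cauchy--Schwarz, $\sum'e^{3/2}\le\sqrt{2KWT}$. Substituting $W_1(C_k)\le2W_1(x_iC_j)+2W_1(g)$ into \eqref{eq:T} yields $T^2=O(W+\sqrt{WT})$. Since $W\le1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\sum_i|H_i|\le mW/\eta^2$ and $nm^{-1/3}=o(1)$, so $\sum_i\theta_i=O(W)+o(1)$. By concavity and Lemma~\ref{lem:transport},
\[
\sum_ih(\bar e_i)\le n\,h(T/n)\le T\log(3n/T)=O(W^{1/4}\log n),
\]
where all terms are zero if $T=0$. Likewise $2W\log n+h(W)=O(W^{1/4}\log n)$. Lemmas~\ref{lem:entropy} and~\ref{lem:flow} now give
\[
L\ \ge\ \gamma n+WL-O(W^{1/4}\log n)-o(1).
\]
If $W\le n^{-1/2}$, then $W^{1/4}\log n=o(1)$. Otherwise $WL=\Omega(\sqrt n)$, which exceeds the $O(\log n)$ loss. In both cases $L\ge\gamma n-o(1)$.
\end{proof}

\subsection{A Matching Construction}

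\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Let $N\ge1$ be an integer and let $a=\lceil\gamma N\rceil$. Pad the message and split it into $N$ groups of $\lceil n/N\rceil$ bits, arranged in a cycle. Encode each of the $N$ runs of $a$ consecutive groups by the Hadamard code. The length is $m=N2^{a\lceil n/N\rceil}$.

To decode $x_i$, choose at random one of the $a$ blocks containing it and run the Hadamard decoder there. Each position is queried with probability at most $2N/(am)$, so the error is at most $2\delta N/a\le s$. Take $N=n$ in general, and take $N$ to be the denominator of $\gamma$ when $\gamma$ is rational.
\end{proof}

\section{Soundness Thresholds for Exponential Length}\label{sec:thresholds}

For an index $i$, let $x^+$ and $x^-$ be uniform messages conditioned on $x_i=1$ and on $x_i=-1$, respectively. Both lower bounds in this section start from the following version of the $2$-query LDC bound. Its proof is the standard matrix argument; compare \cite{BRdW08}.

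\begin{lemma}\label{lem:light}
Let $C\colon\{\pm1\}^n\to\Sigma^m$ with $|\Sigma|=r$, and let $\xi>0$. If $\ln(2rm)\le\delta^2\xi^2n/(8r^2)$, then there are an index $i$ and a set $H$ of at most $\delta m$ positions with the following property. For all $t,t'\notin H$, possibly equal, the distributions of $(C_t,C_{t'})$ under $x^+$ and $x^-$ are within total variation distance $\xi$.
\end{lemma}
\begin{proof}
For each $i$, take a maximal family of disjoint sets $\{t,t'\}$ for which the distance exceeds $\xi$. If one such family has at most $\delta m/2$ members, its union is the required $H$. Suppose that all of them are larger.

For each member of the $i$-th family, choose $g\colon\Sigma^2\to\{\pm1\}$ with $\E[x_i\,g(C_t,C_{t'})]>\xi$. Let $M_i$ be the $rm\times rm$ matrix that has these tables $g$ in the blocks $(t,t')$ and zeros elsewhere. By disjointness, $\|M_i\|\le r$. Let $z(x)\in\{0,1\}^{rm}$ consist of the indicator vectors of the symbols of $C(x)$, so that $\|z(x)\|^2=m$. By Fact~\ref{fact:khintchine},
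\[
\frac{n\delta m\xi}{2}<\E\Bigl[z(x)^{\mathsf T}\Bigl(\sum_ix_iM_i\Bigr)z(x)\Bigr]\le mr\sqrt{2n\ln(2rm)},
\]
contrary to the hypothesis.
\end{proof}

To prove an exponential lower bound, it therefore suffices to rule out such a pair $(i,H)$ for some constant $\xi=\xi(s,r)>0$. We call the positions in $H$ \emph{heavy} and the others \emph{light}. We will keep $C(x^-)$ on the light positions and rewrite the heavy ones, so that the decoder for $i$ outputs $+1$ with average probability greater than $s$.

\subsection{The Binary Alphabet}

\begin{proof}[Proof of Theorem~\ref{thm:alls}]
A \emph{literal} is a condition $y_v=c$, and it is light if $v$ is. Write $\ell\Rightarrow\ell'$ if every codeword with $x_i=1$ that satisfies $\ell$ also satisfies $\ell'$. If a leaf of a tree is reached by answers $\ell,\ell'$ and is not labeled $+1$, then perfect completeness gives $\ell\Rightarrow\neg\ell'$ and $\ell'\Rightarrow\neg\ell$.

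For a light literal $\lambda$, let $A_\lambda$ be the event that $C(x^-)$ satisfies $\lambda$. For any literal $\ell$, let $\mathcal F_\ell$ consist of the empty event and all $A_\lambda$ with $\lambda\Rightarrow\ell$. Choose members of $\mathcal F_\ell$ one after another, with repetition allowed, each time increasing the probability of the union as much as possible. Let $B_\ell^N$ be the union of the first $N$, and let $d_N(\ell)=\Pr[B_\ell^{N+1}\setminus B_\ell^N]$. Then
\[
\sum_Nd_N(\ell)\le1,\qquad\text{and}\qquad \Pr[A\setminus B_\ell^N]\le d_N(\ell)\quad\text{for all }A\in\mathcal F_\ell .
\]

Let $M$ be a large integer. Choose $N\in[M]$ with probability proportional to $1/N$, so that $\E[Nd_N(\ell)]\le1/\ln M$ for all $\ell$. Call $\ell$ \emph{forced} if $B_\ell^N$ occurs. We have three estimates.
\begin{enumerate}
\item If $\ell$ is light, then $A_\ell\in\mathcal F_\ell$. So the probability that $C(x^-)$ satisfies $\ell$ while $\ell$ is not forced is at most $1/\ln M$.
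\item If $\ell\Rightarrow\ell'$, then $\mathcal F_\ell\subseteq\mathcal F_{\ell'}$. So the probability that $\ell$ is forced and $\ell'$ is not is at most $\E[Nd_N(\ell')]\le1/\ln M$.
\item If $\ell\Rightarrow\neg\ell'$, then light literals $\lambda\Rightarrow\ell$ and $\lambda'\Rightarrow\ell'$ never hold together in $C(x^+)$, so $\Pr[A_\lambda\cap A_{\lambda'}]\le\xi$. Hence $\ell$ and $\ell'$ are both forced with probability at most $M^2\xi$.
\end{enumerate}

Fix a codeword $y^\circ$ of a message with $x_i=1$. Define $y$ to agree with $C(x^-)$ on light positions. At a heavy position, let $y$ satisfy a forced literal if there is one, and let it copy $y^\circ$ otherwise.

Consider a leaf not labeled $+1$, with answers $\ell,\ell'$. Exclude the event in (1) for whichever of $\ell,\ell'$ are light, the events in (2) for $\ell\Rightarrow\neg\ell'$ and $\ell'\Rightarrow\neg\ell$, and the event in (3). Suppose that $y$ still satisfies both literals. If $\ell$ is forced, then $\neg\ell'$ is forced and $\ell'$ is not. This is impossible, by (1) if $\ell'$ is light and by the definition of $y$ if it is heavy. By symmetry, neither literal is forced. Then both are heavy and were copied from $y^\circ$, contradicting $\ell\Rightarrow\neg\ell'$.

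A tree has four leaves, so it outputs $+1$ on $y$ with probability at least $1-16/\ln M-4M^2\xi$. This exceeds $s$ if we take $M$ large and then $\xi$ small.
\end{proof}

\subsection{Lower Bounds for Larger Alphabets}

Let the decoder be non-adaptive, and put
\[
\kappa=r^{-1/4},\qquad s_r=\frac{2}{\sqrt r+1}\le2\kappa^2 .
\]
After adding dummy queries, each tree queries two distinct positions. A tree \emph{passes} if it outputs $+1$, and it is \emph{mixed at $j$} if $j$ is heavy and its other position is light. A tree with two light positions passes on $C(x^-)$ with probability at least $1-\xi$.

Let $\pi$ be the encoding of an independent copy of $x^+$. Norms and inner products of functions of $\pi$ are taken with respect to its distribution, and $\|\cdot\|$ is the $L^2$ norm. Let $j$ be a heavy position at which some tree is mixed, and let $\E_\tau$ denote the decoder's average over the trees mixed at $j$. Given a word $y$, let $A_\tau\subseteq\Sigma$ be the set of symbols that make $\tau$ pass when written at position $j$ of $y$. Put $\alpha_\tau=\Pr[\pi_j\in A_\tau]^{1/2}$, and define two functions of $\pi$:
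\[
u_j=\E_\tau\frac{\one[\pi_j\in A_\tau]}{\alpha_\tau},\qquad
\phi_j=\E_\tau\frac{\one[\pi_j\in A_\tau]}{\alpha_\tau^2}.
\]
When $\alpha_\tau=0$, the two fractions are read as $0$ and $1$, respectively. Then $\phi_j$ is a probability density. Suppose that we sample $\pi$ with density $\phi_j$ and write $\pi_j$ at position $j$. By Cauchy--Schwarz, a random tree mixed at $j$ passes with probability
\begin{equation}\label{eq:pass}
\bigl\langle\phi_j,\ \E_\tau\one[\pi_j\in A_\tau]\bigr\rangle\ge\|u_j\|^2 .
\end{equation}

Write $\E^\pm$ for the expectation over $y=C(x^\pm)$. Each of $\|u_j\|^2$, $\langle u_j,u_k\rangle$, $\langle u_j,1\rangle$, and $\E_\tau|\alpha_\tau-\kappa|$ is an average of $[0,1]$-valued functions of at most two light symbols. So its expectations under $\E^+$ and $\E^-$ differ by at most $\xi$. This lets us estimate these quantities on honest codewords.

\begin{lemma}\label{lem:vector}
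The number $\sigma_j=\E^+\|u_j\|^2-s_r$ is nonnegative. Moreover, for any two such positions $j,k$,
\begin{align*}
\E^-\|\phi_j-1\|_1&\le1+8\sqrt{\sigma_j}/\kappa+O_r(\sqrt\xi),\\
\E^-\|\phi_j-\phi_k\|_1&\le\sqrt2+8(\sqrt{\sigma_j}+\sqrt{\sigma_k})/\kappa+O_r(\sqrt\xi).
\end{align*}
\end{lemma}
\begin{proof}
Fix $y=C(x^+)$. Let $\beta=\Pr_\pi[\pi_j=y_j]^{1/4}$ and $\chi_j=\one[\pi_j=y_j]/\beta^2$. The function $\chi_j$ is a nonnegative unit vector with $\langle\chi_j,1\rangle=\beta^2$. Define
\[
u^*=\frac{\beta}{1+\beta^2}(1+\chi_j),\qquad\text{so that}\qquad\|u^*\|^2=\frac{2\beta^2}{1+\beta^2},\qquad\langle u^*,1\rangle=\beta .
\]
By perfect completeness $y_j\in A_\tau$ for every $\tau$, so $\langle u_j,1+\chi_j\rangle=\E_\tau[\alpha_\tau+\beta^2/\alpha_\tau]$. Expanding the square around $u^*$ gives
\begin{equation}\label{eq:expand}
\|u_j\|^2=\frac{2\beta^2}{1+\beta^2}+\frac{2\beta}{1+\beta^2}\,\E_\tau\frac{(\alpha_\tau-\beta)^2}{\alpha_\tau}+\|u_j-u^*\|^2 .
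\end{equation}
The middle term is at least $\E_\tau(\beta-\alpha_\tau)_+^2$. For the first term, put $R=\beta^{-2}\ge1$ and $R_0=\kappa^{-2}=\sqrt r$. Then
\[
\frac{2\beta^2}{1+\beta^2}=\frac2{1+R}=s_r-\frac{2(R-R_0)}{(1+R_0)^2}+\frac{2(R-R_0)^2}{(1+R)(1+R_0)^2}.
\]
The last fraction is at least $(R-R_0)^2/(4RR_0^2)\ge(\beta-\kappa)^2/4$. Since $y_j$ and $\pi_j$ have the same distribution, $\E^+R^2\le r$, and so $\E^+R\le R_0$. Averaging \eqref{eq:expand} therefore gives $\sigma_j\ge X+Y+Z\ge0$, where
\[
X=\tfrac14\E^+(\beta-\kappa)^2,\qquad Y=\E^+\E_\tau(\beta-\alpha_\tau)_+^2,\qquad Z=\E^+\|u_j-u^*\|^2 .
\]

We have $|\alpha_\tau-\beta|=(\alpha_\tau-\beta)+2(\beta-\alpha_\tau)_+$ and $\E_\tau[\alpha_\tau-\beta]=\langle u_j-u^*,1\rangle$. Hence
\begin{equation}\label{eq:alpha}
\E^+\E_\tau|\alpha_\tau-\kappa|\le\sqrt Z+2\sqrt Y+2\sqrt X\le3\sqrt{\sigma_j}.
\end{equation}
Let $\kappa'=\kappa/(1+\kappa^2)$. The map $t\mapsto t/(1+t^2)$ is $1$-Lipschitz and $\|1+\chi_j\|\le2$, so
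\[
\bigl(\E^+\|u_j-\kappa'(1+\chi_j)\|^2\bigr)^{1/2}\le\sqrt Z+4\sqrt X\le5\sqrt{\sigma_j}.
\]
Also $\|\kappa'(1+\chi_j)-\kappa\|=\kappa'\|\chi_j-\kappa^2\|\le\kappa$, and $\|\chi_j-\chi_k\|\le\sqrt2$ by nonnegativity. Therefore
\begin{equation}\label{eq:L2}
\bigl(\E^+\|u_j-\kappa\|^2\bigr)^{1/2}\le\kappa+5\sqrt{\sigma_j},\qquad
\bigl(\E^+\|u_j-u_k\|^2\bigr)^{1/2}\le\sqrt2\,\kappa+5\sqrt{\sigma_j}+5\sqrt{\sigma_k}.
\end{equation}
By the remark before the lemma, \eqref{eq:alpha} and \eqref{eq:L2} hold for $\E^-$ up to an additive $O(\sqrt\xi)$. For every $y$, the triangle inequality gives $\|\phi_j-u_j/\kappa\|_1\le\E_\tau|\alpha_\tau-\kappa|/\kappa$. Combining these bounds with $\|\cdot\|_1\le\|\cdot\|$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alphabet}, part 1]
Start from $y=C(x^-)$. At heavy positions where no tree is mixed, put $\phi_j=1$.

\emph{Every $r$.} Let $p=s_r/(1+s_r)=2/(\sqrt r+3)$. With probability $p$, copy all heavy symbols from one sample of $\pi$; then every tree with two heavy positions passes. Otherwise, sample each heavy symbol $j$ using the density $\phi_j$. By \eqref{eq:pass} and Lemma~\ref{lem:vector}, a random tree mixed at $j$ passes with overall probability at least $(1-p)s_r-\xi=p-\xi$. So the decoder errs with probability at least $p-\xi$, which exceeds $s$ for small $\xi$.

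\emph{The case $r\ge2^{30}$.} Call a heavy position $j$ \emph{tight} if some tree is mixed at $j$ and $\sqrt{\sigma_j}\le\kappa/40$. Let $p=1/3201$. Put $\psi_j=\phi_j$ if $j$ is tight, and $\psi_j=(1-p)\phi_j+p$ otherwise. Using Fact~\ref{fact:coupling}, jointly sample codewords $\pi^{(j)}$ with densities $\psi_j$, and write $\pi^{(j)}_j$ at each heavy position $j$.

If some tree is mixed at $j$ and $j$ is not tight, then $\sigma_j>\kappa^2/1600\ge s_r/3200$, so $(1-p)(s_r+\sigma_j)\ge s_r$. Thus, whether or not $j$ is tight, \eqref{eq:pass} shows that a random tree mixed at $j$ passes with probability at least $s_r-\xi$.

A tree with two heavy positions $j,k$ passes whenever $\pi^{(j)}=\pi^{(k)}$. We bound the overlap $\E^-\E_\pi\min\{\psi_j,\psi_k\}$ using Lemma~\ref{lem:vector}, omitting errors of size $O_r(\sqrt\xi)$.
\begin{itemize}
\item If neither position is tight, the overlap is at least $p$.
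\item If only $j$ is tight, it is at least $p\,\E^-\E_\pi\min\{\phi_j,1\}=p(1-\frac12\E^-\|\phi_j-1\|_1)\ge0.4p$.
\item If both are tight, it equals $1-\frac12\E^-\|\phi_j-\phi_k\|_1\ge1-\frac12(\sqrt2+0.4)>0.09$.
\end{itemize}
So the tree passes with probability at least $p/5-O_r(\sqrt\xi)$, and $p/5=1/16005\ge s_r$ because $r\ge2^{30}$. Altogether the decoder errs with probability at least $s_r-O_r(\sqrt\xi)$, which exceeds $s$ for small $\xi$.
\end{proof}

\subsection{Short Codes above the Threshold}

The construction evaluates a bilinear form on replicated secret shares, as in private information retrieval \cite{BIK05}, and converts the answers locally in the manner of \cite{CDI05}. We append a table that tells the decoder how to interpret a single answer.

\begin{claim}\label{clm:conic}
Let $Q$ be a prime power. There are a set $P$, of size $Q$ for odd $Q$ and $Q+1$ for even $Q$, a two-dimensional space $V$ of functions $P\to\F_Q$, and a nowhere-zero function $g\colon P\to\F_Q$ such that:
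\begin{enumerate}
\item for all $a,b\in P$, some $g_{ab}\in g+V$ vanishes at $a$ and at $b$;
\item every function in $g+V$ has at most two zeros.
\end{enumerate}
\end{claim}
\begin{proof}
For odd $Q$, let $P=\F_Q$, let $V$ be the affine functions, and let $g$ be an irreducible quadratic polynomial. Property 2 is then clear.

For even $Q$, let $P$ contain one nonzero vector from each line through the origin of $\F_Q^2$, and let $V$ be the linear forms. Take a quadratic form $N$ on $\F_Q^2$ that vanishes only at the origin, and let $g=\sqrt N$; square roots exist uniquely in $\F_Q$. For $\lambda\in V$, the zeros of $g+\lambda$ are those of the quadratic form $N+\lambda^2$. This form is nonzero, since $\lambda$ has a zero in $P$ and $N$ does not. So it vanishes on at most two lines.

In both cases, functions in $V$ take arbitrary values at any two distinct points, which gives property 1.
\end{proof}

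\begin{proof}[Proof of Theorem~\ref{thm:alphabet}, part 2]
Let $d=\lceil\sqrt n\rceil$. Arrange $x\in\{0,1\}^n$, padded with zeros, in a $d\times d$ matrix $X$ over $\F_Q$, and view $i$ as a pair $(i_1,i_2)$. A \emph{sharing} of $i$ is a family $p=(p_a,p'_a)_{a\in P}$ of vectors in $\F_Q^d$ with $\sum_ap_a=\mathbf e_{i_1}$ and $\sum_ap'_a=\mathbf e_{i_2}$. Define a function on $P$ by
\[
F_p=\sum_{a,b\in P}(p_a^{\mathsf T}Xp'_b)\,g_{ab}.
\]
The coefficients sum to $x_i$, so $F_p=x_ig+\lambda_p$ for some $\lambda_p\in V$. The terms with $a=c$ or $b=c$ vanish at $c$. Hence $F_p(c)$ depends only on $X$, $c$, and $(p_a,p'_a)_{a\ne c}$.

The codeword consists of two tables. The first lists $F_p(c)$ for every $c\in P$ and every value of $(p_a,p'_a)_{a\ne c}$, and is repeated $n$ times. The second lists $\lambda_p$ for every $i$ and every sharing $p$ of $i$. Each entry has at most $Q^2\le r$ possible values. The total length is $n(|P|+1)Q^{2d(|P|-1)}=2^{O_r(\sqrt n)}$, and the copies of the first table fill more than half of it.

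On input $i$, the decoder chooses a uniform sharing $p$, a uniform $c\in P$, and a uniform copy of the first table. It reads the alleged values $y$ of $F_p(c)$ and $\lambda$ of $\lambda_p$. If both symbols are well formed and $y=bg(c)+\lambda(c)$ for some $b\in\{0,1\}$, it outputs $b$. Otherwise it outputs $\bot$. The bit $b$ is unique because $g(c)\ne0$, so the decoder has perfect completeness. It is also non-adaptive.

The shares $(p_a,p'_a)_{a\ne c}$ are uniformly distributed, so the first query is uniform over all copies of the first table. It is therefore corrupted with probability at most $2\delta$. If it is not corrupted and the output is $b=1-x_i$, then $c$ is a zero of $g+(\lambda_p-\lambda)/(x_i-b)\in g+V$. For a fixed received word, this function is determined by $p$, which is independent of $c$. By Claim~\ref{clm:conic}, the soundness error is at most $2/|P|+2\delta\le s$.
\end{proof}

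\end{document}
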